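# A pointwise criterion for families of $(\varphi,\Gamma)$-modules to come from Galois representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kedlaya and Liu showed that a family of $(\varphi,\Gamma)$-modules over the Robba ring comes from Galois representations in some neighbourhood of each étale classical point. We prove a global criterion. Over any rigid space, a family comes from Galois representations if and only if its classical fibres are étale and only finitely many residual representations occur on each affinoid. The main step is that a family with étale classical fibres has étale lattices locally for the étale topology. An example shows that open coverings do not suffice.

## 1. Introduction

Let $K$ and $E$ be finite extensions of $\mathbb Q_p$, and let $X$ be a rigid space over $E$. Unless stated otherwise, a *point* is an element of $X(\overline{\mathbb Q}_p)$. Let $F$ be the maximal unramified extension of $\mathbb Q_p$ in $K(\mu_{p^\infty})$. The Robba ring of $K$ with coefficients in an affinoid algebra $S$ consists of Laurent series in a variable $T$ over $S\otimes_{\mathbb Q_p}F$. Families of $(\varphi,\Gamma_K)$-modules are as in [KL, §6] and [KPX, §2.2], with continuous $\Gamma_K$-action. A *family of representations* is a vector bundle on $X$ with a continuous $G_K$-action.

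### Previous results

There is a fully faithful functor $\mathbf D$ from families of representations to families of $(\varphi,\Gamma_K)$-modules, compatible with base change ([BC], [KL, §3], [KPX, Theorem 2.2.17]). The following is known about its image.

* If the fibre $M_x$ is étale, then $M$ is in the image of $\mathbf D$ on some neighbourhood of $x$ [KL, Theorem 0.2]. Over a local coefficient algebra, $M$ is in the image if it has an étale model over the whole base [KL, Theorem 0.1].
* For reduced $X$, Hellmann [He] constructed open subspaces $X^{\rm adm}\subset X^{\rm int}$ over which $M$ comes from representations, respectively has étale lattices. They are defined by conditions at all points of the adic space.
* Residual constancy is necessary, as Chenevier observed; see [CT].
* Porat [Po] proved that integral families of étale $(\varphi,\Gamma)$-modules are overconvergent. This gives the map $\pi_d$, predicted in [EGH], from the generic fibre of the Emerton–Gee stack to the stack of $(\varphi,\Gamma)$-modules over the Robba ring. Mikami [Mi] proved that the latter is an Artin stack.

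None of these results produces lattices near non-classical points from hypotheses on classical fibres. Kedlaya and Liu ask whether étaleness at all Berkovich points implies étaleness of the family [KL, Remark 7.5]. In [KL2, Remark 7.4.13] they identify the lack of a slope theory over non-discretely valued fields as an obstacle to results on such families.

### New results

If $M_x$ is étale, let $V_x$ be the corresponding representation, and let $\overline V_x$ be its semisimplified reduction over $\overline{\mathbb F}_p$.

**Theorem 1.** *Let $M$ be a family of $(\varphi,\Gamma_K)$-modules on a rigid space $X$, not necessarily reduced. Then $M\cong\mathbf D(V)$ for a family of representations $V$ on $X$ if and only if:*

1. *$M_x$ is étale for every $x\in X(\overline{\mathbb Q}_p)$;*
2. *on each affinoid open of $X$, the $\overline V_x$ fall into finitely many isomorphism classes.*

*Thus $\mathbf D$ is an equivalence onto the category of families satisfying (1) and (2).*

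In particular, a pointwise étale family with constant $\overline V_x$ comes from representations on all of $X$. Also, membership in the image of $\mathbf D$ can be tested after any surjective morphism of affinoids, flat or not.

A *model* of $S$ is an open $\mathcal O_E$-subalgebra $S_0$ topologically of finite type. An *integral basis* of a family over $S$ is a basis in which the matrices of $\varphi$ and of all $\gamma\in\Gamma_K$, and their inverses, have coefficients in $S_0\otimes\mathcal O_F$ for one model $S_0$. A fibre is étale exactly when it has an integral basis.

**Theorem 2.** *Let $M$ be a family of $(\varphi,\Gamma_K)$-modules on an affinoid $X$. All classical fibres of $M$ are étale if and only if there is an étale surjection of affinoids $X'\to X$ such that $M_{X'}$ has an integral basis. The same holds for Frobenius modules without $\Gamma_K$-action, as defined in §2.*

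So the image of $\pi_d$, taken in the étale topology, consists exactly of the pointwise étale families. Theorem 2 answers the question of Kedlaya and Liu affirmatively in étale-local form, and it needs only classical points. Its topology cannot be improved:

**Proposition 3.** *For $p\ge5$ there is a pointwise étale family of $(\varphi,\Gamma_{\mathbb Q_p})$-modules of rank two on a closed disc that does not have integral bases on the members of any admissible open covering, even after forgetting $\Gamma$.*

A pointwise étale family of $\varphi$-modules that is not locally étale is also given in the arXiv version of [He].

### Method

We prove that the fibres have integral bases satisfying a uniform bound. If this failed, an ultralimit of fibres would contain a proper submodule that carries all bounded sections. This strategy is modelled on the compactness argument of Uhlenbeck and Yau. A Kuranishi-type reduction shows that the submodule is defined over an affinoid algebra, so classical points control its degree. That control gives a contradiction. The uniform bound then lets us put all the integral bases into one affinoid parameter space. No slope theory over non-discretely valued fields is needed.

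## 2. Preliminaries

Normalize $|p|=p^{-1}$ and $\operatorname{val}(p)=1$. For a Banach algebra $B$ and $h=\sum h_iT^i$, put
$$|h|_t=\sup_i|h_i|p^{-it}\qquad(t\ge0).$$
This is log-convex in $t$. The norm of a matrix is the maximum of the norms of its entries.

For an interval $H\subset(0,\infty)$ with rational endpoints, let $\mathcal R_B^H$ be the ring of series converging on $\operatorname{val}(T)\in H$. We write $\mathcal R_B^t$ if $H=\{t\}$, and put $|h|_H=\sup_{t\in H}|h|_t$.

On $\mathcal R_B=\bigcup_r\mathcal R_B^{(0,r]}$ we have $|h|_0=\lim_{t\to0}|h|_t$. Define $\mathcal R_B^{\rm bd}$ by $|h|_0<\infty$ and $\mathcal R_B^{\rm int}$ by $|h|_0\le1$. By convexity,
$$|h|_0\le1,\quad |h|_s\le b\quad\Longrightarrow\quad |h|_t\le b^{t/s}\quad(0<t\le s).\tag{2.1}$$
The letter $L$ denotes a finite extension of $E$, which we enlarge when necessary. The ring $\mathcal R_L^{\rm bd}$ is a discretely valued field with valuation ring $\mathcal R_L^{\rm int}$.

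### Frobenius modules

Let $q$ be a power of $p$. Let $\sigma$ be a coefficient-linear substitution $T\mapsto T^q(1+u)$, where $u\in\mathcal R_E$ and $|u|_0<1$. Take $r$ small enough that $|u|_{(0,r]}<1$. For $H\subset(0,r]$, each $h\in\mathcal R_B^{H/q^n}$ has a unique expression
$$h=\sum_{0\le i<q^n}T^i\sigma^n(h_{(i)}),\qquad h_{(i)}\in\mathcal R_B^H,\qquad |h|_{t/q^n}=\max_i p^{-it/q^n}|h_{(i)}|_t.\tag{2.2}$$
This is clear for $u=0$, and the general case is a perturbation by an operator of norm less than one. For $n=1$ put $\psi(h)=h_{(0)}$, so that $\psi\sigma=1$.

A *$\sigma$-module* on an affinoid $X$ is a vector bundle $M$ on $X\times\{0<\operatorname{val}(T)\le r\}$ with an isomorphism $\sigma^*M\cong M$ over $(0,r/q]$. We may decrease $r$. Over $(0,s]$, it is determined by its restriction to $[s/q,s]$ and the gluing at $s/q$. Integral bases and étale fibres are defined as before, using only the matrix of $\sigma$.

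### Standard facts

**(F1)** An element of an affinoid algebra is power-bounded if and only if its values have norm at most one, if and only if it is integral over a given model [BGR, §§6.2–6.3]. Hence a bounded set of power-bounded elements lies in a model. Indeed, it spans a finite module of integral elements over a given noetherian model.

**(F2)** Suppose finitely many $b_i\in S$ have supremum norms at most $\rho_i\in p^{\mathbb Q}$. Then the Banach norm of $S$ can be decreased to an equivalent algebra norm with $|b_i|\le\rho_i$: take the quotient norm from $S\langle\rho_i^{-1}Z_i\rangle$.

**(F3)** If $C$ is a complete valued field and $H$ is compact, then $\mathcal R_C^H$ is a principal ideal domain. Its units have the form $a=\lambda T^j(1+u)$ with $|u|_H<1$. The *leading coefficient* $\lambda(a)\in C^\times/(1+\mathfrak m_C)$ is multiplicative, and is unchanged by restriction and by $\sigma$.

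**(F4)** Vector bundles on half-open annuli over $L$ are free (Lazard; see [KL, Remark 6.2]). A vector bundle on the product of $X$ with a closed annulus is free locally on $X$ ([Lü]; see the proof of [KL, Theorem 7.4]).

## 3. Norms on the fibres

From here through Proposition 6.3, $M$ is a $\sigma$-module of rank $d$ on $X=\operatorname{Sp}S$, **all of whose classical fibres are étale**. Put $t_n=r/q^{n+2}$ and
$$I=[t_1,t_0]\ \subset\ J'=[t_2,t_{-1}]\ \subset\ J=[t_3,r],\qquad I_n=I/q^n=[t_{n+1},t_n].$$
By (F4) we may assume that $M$ has a basis $\mathbf e$ over $J$. Write $\sigma(\mathbf e)=\mathbf eA$. For an invertible matrix $g$, put $A_g=g^{-1}A\sigma(g)$. The letter $c$ denotes constants independent of $x$, $n$ and $t$.

For a section $m$ of $M_x$ and $t\in(r/q^{n+1},r/q^n]$, let $|m|_t$ be the norm of its coordinates in the basis $\sigma^n(\mathbf e)$. Use the same convention for exterior powers. Put
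$$|m|_0=\limsup_{t\to0}|m|_t,\qquad \|m\|=\sup_{0<t\le r}|m|_t.$$
The second quantity is used only for sections defined on all of $(0,r]$. Boundedness of $A^{\pm1}$ and (2.2) give two properties.

**(N1)** On $J/q^n$, the norm $|m|_t$ agrees up to a factor $c$ with the coordinate norm in $\sigma^n(\mathbf e)$.

**(N2)** We have $|\sigma m|_{t/q}=|m|_t$. Every section $m$ on $(0,r/q^n]$ can be written as
$$m=\sum_{0\le i<q^n}T^i\sigma^n(m_{(i)}),\qquad \|m_{(i)}\|\le p^r\sup_{t\le r/q^n}|m|_t.$$

Let $M_x^{\rm bd}$ be the space of germs of sections with $|m|_0<\infty$.

**Lemma 3.1.**

(a) *The space $M_x^{\rm bd}$ is the $\mathcal R_L^{\rm bd}$-span of any integral basis, and $|\cdot|_0$ is equivalent to the coordinate norm.*

(b) *The sections with $\|m\|<\infty$ are dense in $M_x^{\rm bd}$. They satisfy $\|T^Nm\|\to|m|_0$ as $N\to\infty$.*

(c) *The unit ball of $M_x^{\rm bd}$ is a $\sigma$-stable $\mathcal R_L^{\rm int}$-lattice. Any basis of any $\sigma$-stable lattice is integral.*

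*Proof.* (a) Let $\mathbf v$ be an integral basis on $(0,s]$, where $s=r/q^{n_0}$, and let $P$ be its Frobenius matrix. Then
$$\sigma^n(\mathbf v)=\mathbf vP\sigma(P)\cdots\sigma^{n-1}(P).$$
By (2.1), this product and its inverse are bounded on $(0,s/q^n]$ independently of $n$. On $[s/q^{n+1},s/q^n]$, the bases $\sigma^n(\mathbf v)$ and $\sigma^{n+n_0}(\mathbf e)$ differ by $\sigma^n$ of a fixed invertible matrix. This proves (a), with constants that may depend on $x$.

(b) Let $W$ be the span of the sections with finite $\|\cdot\|$. By (N2), $\sigma^n(W)$ spans $M_x^{\rm bd}$ for large $n$, so $\dim W=d$. Density follows because series with finitely many negative terms are dense in $\mathcal R_L^{\rm bd}$. The limit follows from $|T^Nm|_t=p^{-Nt}|m|_t$.

(c) The first claim follows from (a) and (N2). A change of basis multiplies $\det P$ by an element $\sigma(h)/h$, which has norm one. This gives the second claim. ∎

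**Lemma 3.2.** *Let $a=\lambda T^j(1+u)$ be a unit of $\mathcal R_L^{t_1}$.*

(a) *There are units $\ell_n\in\mathcal R_L^{I_n}$, for $n\ge0$, such that $\ell_n=\sigma^n(a)\ell_{n+1}$ at $t_{n+1}$ and*
$$p^{-|j|t_0}\le|\lambda|^n|\ell_n|_t\le p^{|j|t_0}\qquad(t\in I_n).$$

(b) *If a nonzero section $w$ of $\bigwedge^kM_x$ over $I$ satisfies $\sigma(w)=aw$ at $t_1$, then $|\lambda|\le1$.*

(c) *The line bundle $\det M_x$ has a generator $\ell$ over $(0,r]$ with $c^{-1}\le|\ell|_t\le c$.*

*Proof.* (a) The transition functions $\sigma^n(a)$ define a line bundle on $(0,t_0]$. Take a generator, and normalize it so that the dominant monomial of $\ell_0$ is $1$. The dominant monomial of $\ell_n$ is then $\lambda^{-n}T^{-j(q^n-1)/(q-1)}$, up to a factor in $1+\mathfrak m_L$. This gives the estimate.

(b) The sections $\ell_n\sigma^n(w)$ glue to a nonzero section on $(0,t_0]$. If $|\lambda|>1$, this section has $|\cdot|_0=0$. That contradicts Lemma 3.1(a) for $\bigwedge^kM_x$.

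(c) Normalize a generator so that its coordinate on $J$ has dominant monomial $1$. The computation in (a) applies with $a=\det A(x)$. Here $|j|\le c$, because $\det A^{\pm1}$ is bounded on $[t_3,t_{-1}]$. Near $t=0$, the generator differs from the determinant of an integral basis by a unit of $\mathcal R_L$. Such a unit and its inverse are bounded. By the proof of Lemma 3.1(a), $|\ell|_t$ is therefore bounded above and away from zero, so $|\lambda|=1$. ∎

**Lemma 3.3.** *Suppose $h_n\in\mathcal R_L^{I_n}$ and $|h_n-h_{n+1}|_{t_{n+1}}\le\eta$ for all $n\ge0$. Then there is $h\in\mathcal R_L^{(0,t_0]}$ with $|h-h_n|_{I_n}\le\eta$ for all $n$.*

*Proof.* The coefficients satisfy $|h_{n,i}-h_{n+1,i}|\le\eta p^{it_{n+1}}$. For $i<0$, take $h_{0,i}$ as the $i$th coefficient of $h$. It is within $\eta p^{it_n}$ of $h_{n,i}$.

For $i\ge0$, the compact balls with centre $h_{n,i}$ and radius $\eta p^{it_{n+1}}$ are nested. Take the $i$th coefficient in their intersection.

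These choices give the estimate. The nonnegative part of $h$ has bounded terms at every $t_n$, so it converges for all $t>0$. ∎

## 4. Submodules at non-classical points

Let $C$ be a complete valued extension of $E$. Let $C^+\subset\mathcal O_C$ be a valuation ring of $C$ containing $\mathcal O_E+\mathfrak m_C$. Let $\xi:S\to C$ be a continuous $E$-algebra map that sends a model into $C^+$. We regard $A$ as a matrix over $C$ through $\xi$.

**Proposition 4.1.** *Let $g\in\mathrm{GL}_d(\mathcal R_C^{J'})$. Suppose that $A_g$, which is defined on $[t_2,t_0]$, is block upper triangular with blocks of sizes $k$ and $d-k$. If $a$ is the determinant of its first block, then $\lambda(a)\in C^+$.*

We will need membership in $C^+$; membership in $\mathcal O_C$ would not suffice in §5.

*Proof.* **Step 1: affinoid subalgebras of $C$.** Consider finite tuples $z$ in $C^+$ that contain the images of topological generators of the model. Let $S_z$ be the image of $E\langle Z\rangle\to C$, $Z\mapsto z$, with the quotient norm. This is an affinoid $S$-algebra. Its norm dominates that of $C$ and can only decrease when $z$ is enlarged. Every element of $C$ lies in some $S_z$.

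For compact $H$ and $h\in\mathcal R_{S_z}^H$, we can enlarge $z$ so that
$$|h|_{H,S_z}\le p\,|h|_{H,C}.\tag{4.1}$$
Indeed, only finitely many coefficients $h_i$ violate this bound. For each of them, adjoin the multiple $p^mh_i$ with $p^{-1}\le|p^mh_i|<1$.

It follows that a matrix over $\mathcal R_{S_z}^H$ that is invertible over $\mathcal R_C^H$ becomes invertible after enlarging $z$. To see this, approximate its inverse by a Laurent polynomial matrix and apply (4.1) to the error. Likewise, an element of norm less than one over $C$ becomes topologically nilpotent: apply (4.1) to a high power.

**Step 2: the submodule as a graph.** Let $\epsilon>0$ be small. Choose a Laurent polynomial matrix $g'$ with $|g'^{-1}g-1|_{J'}\le\epsilon$, and put $A'=A_{g'}$. The span of the first $k$ columns of $g$ is the column span of $g'\binom1{y_0}$, for a matrix $y_0$ with $|y_0|_{J'}\le\epsilon$.

For a block matrix $G$, write
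$$G*y=(G_{21}+G_{22}y)(G_{11}+G_{12}y)^{-1}.$$
Stability of the submodule means that, on $[t_2,t_0]$,
$$y_0=A'*\sigma(y_0),\qquad \sigma(y_0)=A'^{-1}*y_0.\tag{4.2}$$

For $G=A'^{\pm1}$, the norms of $G$ and $G_{11}^{-1}$ are $O(1)$ as $\epsilon\to0$, and the norm of $G_{21}$ is $O(\epsilon)$. By Step 1, all these matrices and $g'^{\pm1}$ are defined over some $S_z$, and the same bounds hold there up to a factor $p$.

Hence there is $\kappa$, independent of small $\epsilon$, with the following property over both $S_z$ and $C$. On the ball $|y|\le p\epsilon$, the maps $y\mapsto G*y$ are defined, bounded by $\kappa\epsilon$, and $\kappa$-Lipschitz. Fix such an $\epsilon$.

**Step 3: finitely many coefficients determine $y_0$.** For $y$ on $I$ with $|y|_I\le p\epsilon$, define
$$\Theta(y)=\big[A'*\sigma(y)\big]_{\ge0}+\big[\psi(A'^{-1}*y)\big]_{<0}.$$
The subscripts select powers of $T$. The first bracket is computed on $[t_2,t_1]$, so its nonnegative part converges for $t\ge t_2$. The second is computed on $[t_0,t_{-1}]$, so its negative part converges for $t\le t_{-1}$. Thus $\Theta(y)$ converges on the larger interval $J'$, and
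$$|\Theta(y)|_{J'}\le\kappa\epsilon,\qquad |\Theta(y)-\Theta(y')|_{J'}\le\kappa|y-y'|_I.$$
By (4.2), $\Theta(y_0)=y_0$.

Let $\Pi_N$ be the projection onto the powers $T^i$ with $|i|>N$. Then
$$|\Pi_Nh|_I\le p^{-N(t_1-t_2)}|h|_{J'}.\tag{4.3}$$
Choose $N$ with $\kappa p^{-N(t_1-t_2)}<1$. Enlarge $z$ so that $(1-\Pi_N)y_0$ is defined over $S_z$ and has norm at most $p\epsilon$. The map
$$y\longmapsto(1-\Pi_N)y_0+\Pi_N\Theta(y)$$
is a contraction of the ball $|y|_I\le p\epsilon$, over both $S_z$ and $C$. Its unique fixed point over $C$ is $y_0$. Therefore $y_0$ has entries in $\mathcal R_{S_z}^I$.

**Step 4: the maximum principle.** Let $w$ be the wedge of the columns of $\mathbf eg'\binom1{y_0}$. Since $S_z\subset C$, we have $\sigma(w)=a'w$ over $\mathcal R_{S_z}^{t_1}$, where $a'=\det(A'_{11}+A'_{12}\sigma(y_0))$.

Over $C$, we have $a'=a\,\sigma(h)/h$ for a unit $h$ on $I$. Hence $a'=\lambda T^j(1+u)$, where $\lambda$ represents $\lambda(a)$. Enlarge $z$ so that $\lambda\in S_z^\times$ and $u$ is topologically nilpotent.

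Lemma 3.2(b) now gives $|\lambda(s)|\le1$ at every classical point $s$ of $S_z$. By (F1), $\lambda$ is integral over the image of $\mathcal O_E\langle Z\rangle$. That image lies in $C^+$, so $\lambda\in C^+$. ∎

## 5. The uniform bound

**Proposition 5.1.** *There is $c$ such that every fibre $M_x$ has sections $m_1,\dots,m_d$, over some $L$, with*
$$\|m_i\|\le1,\qquad |m_1\wedge\dots\wedge m_d|_{t_{-1}}\ge c^{-1}.$$

*Proof.* Suppose not. Choose points $x_\nu$ for which the supremum of these determinants, over all $L$ and all $m_i$, tends to zero. Fix a nonprincipal ultrafilter on the indices. Limits in $\nu$ and the words "almost all" refer to it.

**Step 1: ultralimits.** Let $C$ be the ring of bounded sequences in $\overline{\mathbb Q}_p$ modulo those with limit zero. It is a complete valued field. The image $C^+$ of the integral sequences is a valuation ring containing $\mathfrak m_C$. A sequence represents an element of $C^+$ exactly when almost all its terms are integral. The points $x_\nu$ define a map $\xi:S\to C$ as in §4.

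For compact $H$, form the analogous normed ultrapower of $\bigcup_L\mathcal R_L^H$. The closure in it of the Laurent polynomials over $C$ is isometrically $\mathcal R_C^H$. Write $h_\nu\to h$ if the sequence $(h_\nu)$ represents $h\in\mathcal R_C^H$.

These limits respect norms, ring operations, restriction and $\sigma$. Every $h$ is such a limit, and $A(x_\nu)\to\xi(A)$. If $h$ is invertible, so are almost all $h_\nu$, and their inverses tend to $h^{-1}$. A sequence bounded on $J$ has a limit on $J'$, since its tails are uniformly small as in (4.3).

**Step 2: the limit submodule.** Consider sequences of sections $m_\nu$ of $M_{x_\nu}$ with $\|m_\nu\|$ bounded. By (N1), their coordinates in $\mathbf e$ have limits on $J'$. Let $W\subset(\mathcal R_C^{J'})^d$ be the set of these limits. Let $M'$ be the saturation of its span, and let $k$ be the rank of $M'$. By the choice of the $x_\nu$, we have $k<d$.

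By (F3), choose $g\in\mathrm{GL}_d(\mathcal R_C^{J'})$ whose first $k$ columns span $M'$. By (N2), each $w\in W$ equals $\sum_{i<q}T^iA\sigma(w_i)$ on $[t_2,t_0]$, with $w_i\in W$. Thus $M'\subset A\sigma^*M'$ there. Both are direct summands of rank $k$, so they are equal. Hence $A_g$ is block upper triangular.

Choose $g_\nu\to g$. Let $a_\nu$ be the determinant of the upper left $k\times k$ block of $A(x_\nu)_{g_\nu}$ at $t_1$; put $a_\nu=1$ if $k=0$. For almost all $\nu$, this is a unit whose dominant exponent is independent of $\nu$. Proposition 4.1 gives the exact inequality
$$|\lambda(a_\nu)|\le1\quad\text{for almost all }\nu.\tag{5.1}$$

Let $\eta_\nu$ be the supremum, over all $m$ with $\|m\|\le1$, of the norm on $I$ of the last $d-k$ coordinates of $m$ in $\mathbf eg_\nu$. Then $\eta_\nu\to0$, because $W\subset M'$.

Choose also sections $m_{1,\nu},\dots,m_{k,\nu}$ with $\|m_{i,\nu}\|\le1$ and linearly independent limits. The determinant of their first $k$ coordinates in $\mathbf eg_\nu$ is bounded away from zero at $t_1$, for almost all $\nu$.

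**Step 3: estimates on every annulus.** Below, $\kappa$ denotes constants independent of $\nu$, $n$ and the section considered. All statements hold for almost all $\nu$, and we drop that index.

Suppose $\|m\|\le1$. Split its coordinates on $I_n$ in the basis $\sigma^n(\mathbf eg)$ into the first $k$, denoted $m'_n$, and the rest, denoted $m''_n$. Applying the definition of $\eta$ to the components in (N2) gives
$$|m'_n|_{I_n}\le\kappa,\qquad |m''_n|_{I_n}\le\kappa\eta.\tag{5.2}$$
The transition matrix at $t_{n+1}$ is $\sigma^n(A_g)$. Consequently
$$\big|m'_n-\sigma^n((A_g)_{11})\,m'_{n+1}\big|_{t_{n+1}}\le\kappa\eta.\tag{5.3}$$

Let $m_{k+1}$ be any section with $\|m_{k+1}\|\le1$. Let $\Delta_{i,n}$ be the determinant of the first $k$ coordinates of $m_1,\dots,\widehat{m_i},\dots,m_{k+1}$ on $I_n$. By Cramer's rule, the first $k$ coordinates of $\sum_i(-1)^i\Delta_{i,n}m_i$ vanish. So (5.2) and (5.3) give
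$$\Big|\sum_i(-1)^i\Delta_{i,n}m_i\Big|_t\le\kappa\eta\quad(t\in I_n),\qquad \big|\Delta_{i,n}-\sigma^n(a)\Delta_{i,n+1}\big|_{t_{n+1}}\le\kappa\eta.$$

Take the units $\ell_n$ attached to $a$ by Lemma 3.2(a). By (5.1), $|\ell_n^{-1}|_{I_n}\le\kappa$ for **all** $n$. Lemma 3.3 therefore gives functions $h_i$ on $(0,t_0]$ with
$$|h_i-\Delta_{i,n}/\ell_n|_{I_n}\le\kappa\eta.$$
They are bounded by $\kappa$, and
$$\Big|\sum_i(-1)^ih_im_i\Big|_0\le\kappa\eta.\tag{5.4}$$
Since $\eta$ is small, the choice of $m_1,\dots,m_k$ gives $|h_{k+1}|_{t_1}\ge\kappa^{-1}$. We also have $|h_{k+1}|_{t_0}\le\kappa$. Log-convexity on $[0,t_0]$ then gives $|h_{k+1}|_0\ge\kappa^{-1}$, for a larger $\kappa$.

**Step 4: contradiction.** Let $\Sigma\subset M_x^{\rm bd}$ be the $\mathcal R_L^{\rm bd}$-span of $m_1,\dots,m_k$. Dividing (5.4) by $h_{k+1}$ and rescaling gives
$$\operatorname{dist}(m,\Sigma)\le\kappa\eta\|m\|$$
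whenever $\|m\|<\infty$. Here the distance is taken for $|\cdot|_0$.

Multiplication by $T^N$ does not change this distance. By Lemma 3.1(b), it follows that $\operatorname{dist}(m,\Sigma)\le\kappa\eta|m|_0$ for all $m\in M_x^{\rm bd}$. Taking the infimum over the coset $m+\Sigma$ gives
$$\operatorname{dist}(m,\Sigma)\le\kappa\eta\operatorname{dist}(m,\Sigma).$$
For almost all $\nu$ we have $\kappa\eta<1$, so $\Sigma$ is dense. But $\Sigma$ is closed by Lemma 3.1(a), and its dimension is at most $k<d$. ∎

We now turn these sections into bases.

**Proposition 5.2.** *For each $\kappa\ge1$ there is $c$ with the following property. Let $x$ and $L$ be as in Proposition 5.1, and let $\mathcal N\subset M_x^{\rm bd}$ be a $\sigma$-stable lattice with*
$$\{|m|_0\le1\}\subset\mathcal N\subset\{|m|_0\le\kappa\}.\tag{5.5}$$
*After enlarging $L$, the lattice $\mathcal N$ has a basis $\mathbf v$ that is also a basis of $M_x$ over $(0,t_{-1}]$, and $\mathbf v=\mathbf eU$ on $J'$ with $|U^{\pm1}|_{J'}\le c$.*

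*Proof.* Put $s=t_{-1}$. By Lemma 3.1(b), $\mathcal N$ has a basis $w_1,\dots,w_d$ with $\|w_i\|<\infty$. Take $m_i$ from Proposition 5.1, and put $v_i=pm_i+T^Nw_i$.

These form a basis of $\mathcal N$, since they are congruent to $T^Nw_i$ modulo $p\mathcal N$. For large $N$,
$$\|v_i\|\le2\kappa,\qquad |v_1\wedge\dots\wedge v_d|_s\ge c^{-1}.$$

Write $v_1\wedge\dots\wedge v_d=h\ell$, with $\ell$ as in Lemma 3.2(c). Then $|h|_t\le c$ on $[0,r]$ and $|h|_s\ge c^{-1}$. Convexity gives $|h|_0\ge c^{-1}$ for a larger $c$. It also bounds from above the right slope $\mu$ of $\log_p|h|_t$ at $s$.

Being a unit of $\mathcal R_L^{\rm bd}$, the function $h$ has finitely many zeros $z$ with $0<\operatorname{val}(z)\le s$. Counted with multiplicity, they satisfy Jensen's formula
$$\sum_z\operatorname{val}(z)=\log_p|h|_0-\log_p|h|_s+s\mu\le c.$$

Enlarge $L$ to contain these zeros, and remove them one at a time. At a zero $z$ there is a relation $\sum\alpha_iv_i(z)=0$, with $\alpha_i\in\mathcal O_L$ and some $\alpha_j=1$. Replace $v_j$ by $(T-z)^{-1}\sum\alpha_iv_i$.

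We still have a basis of $\mathcal N$, because $T-z$ is a unit of $\mathcal R_L^{\rm int}$. Since $p^{-\operatorname{val}(z)}\le|T-z|_t\le1$, the step increases $\max\|v_i\|$ by a factor at most $p^{\operatorname{val}(z)}$. It replaces $h$ by $h/(T-z)$, and so does not decrease any $|h|_t$.

At the end, $\|v_i\|\le c$ and $h$ is a unit on $(0,s]$. Thus $\log|h|_t$ is affine on $[0,s]$, and $|h|_t\ge c^{-1}$ throughout. Now apply (N1) and Cramer's rule. ∎

## 6. Proof of Theorem 2

The next lemma is a variant of [KL, Lemma 7.3] and [Ke, Lemma 6.1.1]. For a Banach $E$-algebra $B$, let $\Lambda\subset\mathcal R_B^{t_1}$ be the closed subring of series whose coefficients have norm at most one. These series converge on $(0,t_1]$.

**Lemma 6.1.** *Let $b\ge1$ and $\epsilon<b^{-3}$. Let $G\in\mathrm{GL}_d(\mathcal R_B^{t_1})$ satisfy $|G^{\pm1}|_{t_1}\le b$, and suppose both $G^{\pm1}$ are within $\epsilon$ of matrices over $\Lambda$. Then there is $U\in\mathrm{GL}_d(\mathcal R_B^I)$ with $|U-1|_I\le b\epsilon$ and $U^{-1}G\sigma(U)\in\mathrm{GL}_d(\Lambda)$.*

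*Proof.* Let $P$ and $Q$ be the approximations to $G$ and $G^{-1}$. Then $|PQ-1|_{t_1}<1$, so $P\in\mathrm{GL}_d(\Lambda)$ and $|P^{\pm1}|_{t_1}\le b$.

Write $GP^{-1}=1+Z_0+Z_+$, where $Z_+$ collects the terms $T^i$ with $p^{-it_1}<b\epsilon$. Both $Z_0$ and $Z_+$ have norm at most $b\epsilon$ at $t_1$. So $Z_0$ has entries in $\Lambda$. The matrix $Z_+$ has only positive powers of $T$, and
$$|\sigma(Z_+)|_{t_1}=|Z_+|_{t_0}\le(b\epsilon)^q.$$
Hence $(1+Z_+)^{-1}G\sigma(1+Z_+)$ is within $b^3\epsilon^2$ of $(1+Z_0)P\in\mathrm{GL}_d(\Lambda)$. The bound $b$ is preserved. Iteration converges because $b^3\epsilon<1$. ∎

**Lemma 6.2.** *Let $P,P'\in\mathrm{GL}_d(\mathcal R_B^{\rm int})$, and let $G$ be a matrix over $\mathcal R_B$ with $GP'=P\sigma(G)$.*

(a) *The coefficients of $G$ are bounded.*

(b) *Suppose $B=L$ and the reductions of $P$ and $P'^{-1}$ have poles of order at most $\beta$, where $\beta\ge0$. If the coefficients of $T^i$ in $G$ are integral for $i\le2\beta$, then all its coefficients are integral.*

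*Proof.* By (2.1), there is $b$ with $|G|_{t/q}\le b^t|G|_t$ for small $t$. Iterating proves (a).

If (b) fails, scale $G$ so that $|G|_0=1$ and reduce modulo $\mathfrak m_L$. The result is nonzero, of $T$-order $o>2\beta$. The equation gives $o\ge qo-2\beta$, a contradiction. ∎

**Proposition 6.3.** *For each $x$, choose a lattice $\mathcal N_x$ as in Proposition 5.2, with a common $\kappa$. There are a Weierstrass domain $Y$ in the product of $X$ with a polydisc, and an integral basis of $M_Y$, such that every $x$ lifts to a point $y_x$ where this basis spans $\mathcal N_x$.*

*Proof.* Let $U_x$ be the matrices of Proposition 5.2. Take $c\in p^{\mathbb N}$ bounding all $|U_x^{\pm1}|_{J'}$ and $|A(x)^{\pm1}|_{t_1}$. Put $b=c^3$, and choose $\epsilon\in p^{\mathbb Z}$ with $\epsilon<b^{-3}$.

Consider triples $(x,U,U')$, where $U$ and $U'$ are Laurent polynomial matrices with exponents in $[-N,N]$, subject to
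$$|U|_I,\ |U'|_I\le c,\qquad |UU'-1|_I\le p^{-1}.$$
These conditions define an affinoid. On it $U$ is invertible, and $|A_U^{\pm1}|_{t_1}\le b$ at every point.

Define $Y$ by requiring in addition that the coefficient of $T^i$ in $A_U^{\pm1}$ have norm at most $\max(1,\epsilon p^{it_1})$ for every $i$. By convergence, all but finitely many of these conditions are automatic. So $Y$ is a Weierstrass domain.

By (F2), we can choose a Banach norm on $\mathcal O(Y)$ for which $A_U$ satisfies the hypotheses of Lemma 6.1. We obtain a basis of $M_Y$ over $I$ whose gluing matrix lies in $\mathrm{GL}_d(\Lambda)$. This matrix is invertible on $(0,t_1]$. It therefore defines a free $\sigma$-module on $(0,t_0]$ with the same gluing datum as $M_Y$. Thus the basis extends to an integral basis.

Let $y_x$ be given by the truncations of $U_x$ and $U_x^{-1}$. The matrices $A(x)_{U_x}^{\pm1}$ are integral by Lemma 3.1(c). By (4.3), one sufficiently large $N$ works for all $x$: we get $y_x\in Y$, and the truncation $\widetilde U_x$ satisfies $|U_x^{-1}\widetilde U_x-1|_I\le\epsilon/b$.

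It remains to compare lattices at $y_x$. The transition matrix $G$ from $\mathbf eU_x$ to the new basis satisfies $|G^{\pm1}-1|_{t_1}\le b\epsilon<b^{-2}$. Both Frobenius matrices and their inverses have norm at most $b$ at $t_1$. So their reductions have poles of order at most $\beta=(\log_pb)/t_1$.

Since $b^{-2}=p^{-2\beta t_1}$, the coefficients of $G^{\pm1}$ are integral in degrees at most $2\beta$. By Lemma 6.2(b), $G^{\pm1}$ are integral. The two lattices are equal. ∎

The next lemma is a special case of the fact that smooth surjections have sections étale-locally (see [Mi, Appendix B]). We include a proof.

**Lemma 6.4.** *Let $Y$ be a Weierstrass domain in the product of $X$ with a polydisc, surjecting onto the classical points of $X$. Then some étale surjection of affinoids $X'\to X$ factors through $Y$.*

*Proof.* We may define $Y$ by finitely many inequalities $|h_j|\le1$ with polynomials $h_j\in S[Z]$. Smooth maps of adic spaces are open [Hu, §1.7]. The image of $Y$ is thus a quasi-compact open containing all classical points, so it is all of $X^{\rm ad}$.

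For $\zeta\in X^{\rm ad}$, the inequalities therefore have a solution in a valued extension of $k(\zeta)$. By Robinson's model completeness of algebraically closed valued fields, they have one in a finite valued extension.

Spread this extension out to a finite étale cover of a neighbourhood of $\zeta$, and lift the solution to functions on the cover. The locus where these functions satisfy the inequalities is affinoid and étale over $X$. It maps to $Y$, and its image contains $\zeta$. By quasi-compactness, finitely many such loci cover $X$. ∎

**Proof of Theorem 2.** The "if" direction is clear. For $\sigma$-modules, the converse follows from Proposition 6.3 and Lemma 6.4, taking $\mathcal N_x$ to be the unit ball.

Now let $M$ be a pointwise étale $(\varphi,\Gamma_K)$-module. After a finite étale base change, assume $F\subset E$. Put $f=[F:\mathbb Q_p]$ and $\sigma=\varphi^f$. Since $S\otimes F\cong S^f$, the module $M$ is a product of $f$ Frobenius modules as in §2, with $q=p^f$. Apply §3 to each factor, and use the maximum of their norms.

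Let $\tau=\varphi^i\gamma$, with $0\le i<f$ and $\gamma\in\Gamma_K$. For $r$ small, functions satisfy $|\tau h|_{t/p^i}=|h|_t$. The matrices of $\tau(\mathbf e)$ on $I/p^i$ are uniformly bounded, since $\Gamma_K$ is compact. As $\tau$ commutes with $\sigma$, we get
$$|\tau m|_0\le\kappa|m|_0,$$
with $\kappa$ independent of $x$ and $\tau$.

Let $\mathcal N_x$ be the lattice generated by all $\tau$-translates of the unit ball. It satisfies (5.5) and is stable under $\varphi$ and $\Gamma_K$. Apply Proposition 6.3 to each factor, and take the fibre product $Y$ over $X$. This gives a basis of $M_Y$ that is integral for $\sigma$, with matrix $P$, and spans $\mathcal N_x$ at $y_x$.

Now let $\tau$ run through $\varphi$ and finitely many topological generators of $\Gamma_K$. Its matrix $G_\tau$ satisfies $G_\tau\tau(P)=P\sigma(G_\tau)$, so it has bounded coefficients by Lemma 6.2(a). Choose $\beta$ bounding the pole orders of the reductions of $P$ and $\tau(P)^{-1}$ at all points of $Y$.

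Shrink $Y$ by requiring the coefficients of the $G_\tau$ in degrees at most $2\beta$ to have norm at most one. Only finitely many of these conditions are not automatic, and every $y_x$ satisfies them. By Lemma 6.2(b) and (F1), all coefficients of $P^{\pm1}$ and the $G_\tau$ now lie in one model.

The identity $P=G_\varphi\varphi(G_\varphi)\cdots\varphi^{f-1}(G_\varphi)$ shows that $G_\varphi^{-1}$ is integral. The elements of $\Gamma_K$ with integral matrix form a closed submonoid containing topological generators. Since $\Gamma_K$ is profinite, this submonoid is all of $\Gamma_K$. So the basis is integral, and Lemma 6.4 finishes the proof. ∎

## 7. Proof of Theorem 1

We use the following lifting theorem.

**[KL, Theorem 5.2].** *Suppose a free étale $(\varphi,\Gamma_K)$-module over the bounded Robba ring with coefficients in a Banach algebra has a basis whose Frobenius matrix satisfies $|P-1|_0<1$. Then it comes from a free family of representations.*

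We also need a lemma in characteristic $p$. Let $k_F$ be the residue field of $F$. For an $\mathbb F_p$-algebra $R$, let $\varphi$ act $R$-linearly on $(R\otimes k_F)((T))$, by Frobenius on $k_F$ and by $T\mapsto T^p$.

**Lemma 7.1.** *Let $Q\in\mathrm{GL}_d((R\otimes k_F)((T)))$. There is a map $\alpha$ of finite free $R$-modules such that, functorially in the $R$-algebra $R'$,*
$$\ker(\alpha\otimes R')\cong\{w\in(R'\otimes k_F)((T))^d:Q\varphi(w)=w\}.$$

*Proof.* Let $b\ge0$ be an integer bounding the pole orders of $Q^{\pm1}$. Put $\Omega=(R\otimes k_F)[[T]]^d$. Comparing orders shows that every solution lies in $T^{-b}\Omega$. On $T^{b+1}\Omega$, the operator $Q\varphi$ is a $T$-adic contraction, so $1-Q\varphi$ is bijective there. Both statements hold over every $R'$. Take
$$\alpha=1-Q\varphi:\ T^{-b}\Omega/T^{b+1}\Omega\longrightarrow T^{-(p+1)b}\Omega/T^{b+1}\Omega.\qquad∎$$

By full faithfulness of $\mathbf D$, it suffices to prove Theorem 1 for $X=\operatorname{Sp}S$.

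**Necessity.** Condition (1) follows from compatibility with base change. For (2), choose a finite module $V_0\subset V$ over a model, spanning $V$. By continuity, an open normal subgroup of $G_K$ preserves $V_0$ and acts trivially on $V_0/pV_0$. It then acts trivially on every $\overline V_x$. A finite group has only finitely many semisimple representations of dimension $d$ over $\overline{\mathbb F}_p$.

**Sufficiency.** We first make two reductions.

*Lying in the image of $\mathbf D$ descends along faithfully flat maps $S\to B$ of affinoid algebras.* Suppose $M_B\cong\mathbf D(V_B)$. Full faithfulness gives a $G_K$-equivariant descent datum on $V_B$. Faithfully flat descent of coherent modules [BG, Theorem 3.1] gives a finite projective $S$-module $V$. It is closed in $V_B$, so the action on it is continuous. The isomorphism $\mathbf D(V)_B\cong M_B$ descends coefficientwise, because $S$ is the closed equalizer of $B\rightrightarrows B\widehat\otimes_SB$.

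*We may replace $K$ by a finite extension $K'$.* The functor $\mathbf D$ commutes with restriction. It also commutes with induction: the natural comparison map is an isomorphism because it is one on classical fibres. Now $M$ is a direct summand of $\operatorname{Ind}_{K'}^K\operatorname{Res}_{K'}^KM$, and the image of $\mathbf D$ is closed under direct summands by full faithfulness.

Assume (1) and (2). By Theorem 2 and the first reduction, we may assume that $M$ has an integral basis over a model $S_0$, with Frobenius matrix $P$. At each point, this basis determines a $G_K$-stable lattice in $V_x$. Let $\rho_x$ be its reduction, not semisimplified.

**Step 1: one finite extension kills all the $\rho_x$.** By (2), there is a finite extension $K_1$ such that every $\rho_x(G_{K_1})$ is unipotent. These images are $p$-groups of nilpotency class less than $d$ and exponent dividing $p^d$. They have at most $\dim H^1(G_{K_1},\mathbb F_p)$ generators. Hence their orders are bounded.

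The field $K_1$ has finitely many extensions of bounded degree. By the second reduction, we may therefore assume that every $\rho_x$ is trivial. The basis remains integral after this change of $K$.

**Step 2: trivializing the reduction in the family.** Put $\mathfrak a=\sqrt{pS_0}$ and $R=S_0/\mathfrak a$. Apply Lemma 7.1 to the reduction $\overline P$.

Every closed point of $\operatorname{Spec}R$ is the specialization of a classical point. By Step 1 and Fontaine's equivalence, the $\varphi$-module at that closed point is trivial. So the kernel of $\alpha$ has dimension $d$ at every closed point. Since $R$ is reduced and of finite type, $\operatorname{coker}\alpha$ is projective. Consequently $\ker\alpha$ is projective of rank $d$ and commutes with base change. The same holds for the dual matrix ${}^t\overline P^{-1}$.

After passing to a Zariski covering of $\operatorname{Spf}S_0$, both kernels are free. Their bases give square matrices $\overline U$ and $\overline U'$ with
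$$\overline P\varphi(\overline U)=\overline U,\qquad {}^t\overline P^{-1}\varphi(\overline U')=\overline U'.$$
The product ${}^t\overline U'\,\overline U$ is fixed by $\varphi$, so its entries lie in $R$. It is invertible at every closed point, hence invertible. Therefore $\overline U$ is invertible.

**Step 3: lifting.** By (F2), choose a norm with $|S_0|\le1$ and $|\mathfrak a|\le\theta<1$. Lift $\overline U$ and $\overline U^{-1}$ to matrices $U$ and $U''$ over $(S_0\otimes\mathcal O_F)((T))$.

Then $|UU''-1|_0\le\theta$, so $|UU''-1|_t<1$ for small $t$. Hence $U$ is invertible over the integral Robba ring. Also
$$|U^{-1}P\varphi(U)-1|_0\le\theta.$$
Now [KL, Theorem 5.2] and the two reductions show that $M$ is in the image of $\mathbf D$. ∎

## 8. Proof of Proposition 3

Let $X$ be the disc $|a|\le p^{-1/2}$ over $\mathbb Q_p$. Consider the filtered $\varphi$-module $D$ on $X$ with
$$\varphi(e_1)=p^{p+1}e_2,\qquad \varphi(e_2)=-e_1+ae_2.$$
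Its filtration has jumps $0$ and $p+1$, and the intermediate step is spanned by $e_1$.

Berger's construction [Be] modifies $D\otimes\mathcal R$ along the divisors $T=\zeta_{p^n}-1$ according to this filtration. Since the filtration is by subbundles, the construction gives a family $M$ and commutes with specialization. The fibres correspond to the duals of the crystalline representations $V_{p+2,a}$, so they are étale.

Put $u=a/p$. For $|u|=1$, Berger and Breuil [BB] prove
$$\overline V_{p+2,a}\cong\omega\mu_\lambda\oplus\omega\mu_{\lambda^{-1}},\qquad \lambda+\lambda^{-1}=\bar u.\tag{8.1}$$
Here $\omega$ is the mod $p$ cyclotomic character, and $\mu_\lambda$ is unramified with Frobenius value $\lambda$.

Let $\zeta\in X^{\rm ad}$ be the rank two point obtained by composing the Gauss valuation in $u$ with the place $\bar u=\infty$. Suppose $M$ has a basis that is integral for $\varphi$ on an affinoid neighbourhood of $\zeta$.

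Reduction at the Gauss point gives a Frobenius matrix $\overline P\in\mathrm{GL}_2(R((T)))$. Here $R\subset\mathbb F_p(\bar u)$ is finitely generated, and all its elements are regular at $\infty$. The neighbourhood contains all but finitely many residue discs of $|u|=1$.

By (8.1), for all but finitely many values of $\bar u$, the equation
$$\overline P\varphi(w)=\lambda w\tag{8.2}$$
has a nonzero solution for at least one root $\lambda$ of $\lambda+\lambda^{-1}=\bar u$. By Lemma 7.1, solvability is a closed condition on the irreducible curve $\operatorname{Spec}R[\lambda^{\pm1}]$, where $R[\lambda^{\pm1}]\subset\mathbb F_p(\lambda)$. It holds at infinitely many points, so it holds at the generic point. We obtain a nonzero solution $w=\sum w_iT^i$ over $\mathbb F_p(\lambda)$.

Use the absolute value at $\lambda=\infty$. The coefficients of $\overline P$ are integral for it, and $|\lambda|>1$. For large $i$, (8.2) expresses $w_i$ as an integral combination of earlier coefficients. Hence $\sup_i|w_i|$ is finite. The same equation gives
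$$\sup_i|w_i|\le|\lambda|^{-1}\sup_i|w_i|,$$
so $w=0$, a contradiction. Every admissible covering has a member containing $\zeta$, which proves the proposition. ∎

**Remark.** By Theorem 2 and this example, the existence of a lattice near a rank two point does not descend along étale maps. At such points this conflicts with the base change assertion for $X^{\rm int}$ in Theorem 1.1(ii) of the arXiv version of [He]. No result of [He] is used above.
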